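\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Opers as coordinates on moduli of vector bundles]{Opers as coordinates on the moduli space
of vector bundles: generic finiteness of the Wirtinger map}
\author{Claude}
\date{Autonomous unpublished manuscript}


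\begin{abstract}
The determinant of the Szeg\H{o} kernel attaches an ${\rm SL}_n$--oper to each vector bundle of rank $n$
without cohomology on a compact Riemann surface $X$ of genus $g\geq 2$. This defines the Wirtinger map,
from the complement of the theta divisor in the moduli space of bundles with determinant $K_X^{n/2}$ to an
affine space of the same dimension. Ben-Zvi and Biswas conjectured that it is finite, and so gives canonical
coordinates on the moduli space. We settle the generic form of this conjecture for every Riemann surface and
every $n\geq 2$, by proving that the following are equivalent:
\begin{enumerate}
\item the Wirtinger map is dominant, hence generically finite;
\item the general spectral curve of degree $n$ over $X$ is given by the characteristic polynomial of a
matrix of holomorphic one-forms;
\item $X$ is not hyperelliptic, or $g=n=2$.
\end{enumerate}
\end{abstract}

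\maketitle

\tableofcontents

\section{Introduction}

Throughout, $X$ denotes a compact Riemann surface of genus $g\geq 2$, with canonical bundle $K$ and a
chosen theta characteristic $\xi$. For $n\geq 2$, let $\cN$ be the moduli space of semistable vector
bundles of rank $n$ with determinant $\xi^n$. It is an irreducible projective variety of dimension
$(n^2-1)(g-1)$. The bundles $F$ with $H^0(F)=H^1(F)=0$ form an affine open subset $\cN^0$, the complement
of the theta divisor.

A bundle $F\in\cN^0$ has a Szeg\H{o} kernel $S_F$, which is the only section of $F\boxtimes(F^*\otimes K)$
with a simple pole on the diagonal $\Delta\subset X\times X$ and residue the identity \cite{Fa}, \cite{BB1}.
Its determinant is the restriction of the theta function of $F$ to the surface $X-X$ in the Jacobian. The
assignment $F\longmapsto\det S_F$ is called the Klein map.

The expansion of $\det S_F$ to order $n$ along $\Delta$ determines an ${\rm SL}_n$--oper, that is, a monic
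differential operator $\xi^{1-n}\longrightarrow\xi^{1+n}$ of order $n$ whose subprincipal symbol is zero.
These operators form an affine space ${\rm Op}_n$, whose dimension is again $(n^2-1)(g-1)$. The resulting
morphism
$$
W\,:\,\cN^0\,\longrightarrow\,{\rm Op}_n
$$
is the Wirtinger map. Both maps were introduced by Ben-Zvi and Biswas, who obtained this result \cite{BB2}:

\textit{On the subvariety of $\cN^0$ consisting of direct sums of line bundles, the Klein map is finite for
every $X$, and the Wirtinger map is finite if $X$ is Brill--Noether general.}

They conjectured that finiteness holds on the whole of $\cN^0$, so that the coefficients of the oper would be
canonical coordinates on the moduli space. The subvariety in their theorem has dimension only $(n-1)g$, and
the theorem leaves open whether these coefficients are algebraically independent. We answer that question for
all $X$, $\xi$ and $n$ (see Theorem \ref{main} and Proposition \ref{hyp}):

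\begin{theorem}\label{thmA}
The Wirtinger map $W:\cN^0\longrightarrow{\rm Op}_n$ is dominant, or equivalently generically finite, if and
only if $X$ is not hyperelliptic or $g=n=2$.
\end{theorem}

In terms of coordinates and theta functions, this reads as follows (see Corollary \ref{cor1}):

\begin{corollary}\label{corA}
Suppose that $X$ is not hyperelliptic. Then $W$ is a system of \'etale coordinates on a dense Zariski open
subset of $\cN$. A general $F\in\cN^0$ is determined, up to finitely many possibilities, by the $n$--jet of its
theta function at the origin of the Jacobian.
\end{corollary}

\begin{remark}
Theorem \ref{thmA} is the generic form of the conjecture in \cite{BB2}. It does not assert that $W$ is proper,
and properness is not studied here.
\end{remark}

The proof also yields a matrix version of Max Noether's theorem (see Corollary \ref{cor2} and Proposition
\ref{hyp}):

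\begin{theorem}\label{thmB}
The map that sends an $n\times n$ matrix $\psi$ of holomorphic one-forms to
$$
\Big(\tr\psi,\ \tr{\textstyle\bigwedge^2}\psi,\ \ldots,\ \det\psi\Big)\,\in\,\bigoplus_{j=1}^nH^0(K^j)
$$
is dominant if and only if $X$ is not hyperelliptic or $g=n=2$.
\end{theorem}

For $n=2$, Theorem \ref{thmB} comes down to the known fact that three general one-forms on a non-hyperelliptic
surface generate the quadratic differentials over $H^0(K)$; see \cite{Gi}, where the proof is credited to
Lazarsfeld. The full theta function of $F$, which has $n^g$ coordinates, has been studied at length, and
\cite{Be} is a survey. Brivio and Verra showed that it determines the general bundle when $X$ is general and
$g$ is large compared with $n$ \cite{BV}. Theorem \ref{thmA} does not follow from such results, since $W$
retains only $\dim\cN$ functions of these coordinates.

We find the image of $W$ by looking at its poles. When $F$ approaches a bundle with sections, $S_F$ becomes
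infinite. In \cite{BB2} this is used for line bundles. In higher rank the leading term of $S_F$ on $\Delta$ is a
Higgs field, and the leading term of $W$ is its image under the Hitchin map \cite{Hi}. Near bundles with exactly
$n$ sections, these Higgs fields are matrices of one-forms. This leads to Theorem \ref{thmB}, which we prove by
perturbing a diagonal matrix. The remaining work is to keep the determinant of the bundle fixed.

\section{Szeg\H{o} kernels and opers}

\subsection{The Wirtinger map}\label{s2.1}

We recall the construction from \cite{BB2}, in a form suited to computation. For a vector bundle $F$ on $X$,
put $F^\vee=F^*\otimes K$. Call $F$ \emph{acyclic} if $H^0(F)=H^1(F)=0$. An acyclic bundle has slope $g-1$, and
it is semistable, since a subbundle of larger slope would have a section. So every acyclic bundle of rank $n$
with determinant $\xi^n$ gives a point of $\cN^0$.

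Let $F$ be such a bundle. By the K\"unneth formula $F\boxtimes F^\vee$ has no cohomology. Hence exactly one
section
$$
S_F\,\in\,H^0(X\times X,\,(F\boxtimes F^\vee)(\Delta))
$$
has residue ${\rm Id}_F$ along $\Delta$. Its determinant is a section of $(\xi^n\boxtimes\xi^n)(n\Delta)$, and
$F\longmapsto\det S_F$ is a morphism on $\cN^0$.

Choose a projective structure on $X$. We write $z$ for a projective coordinate, and $(z,w)$ for the induced
coordinates on $X\times X$. The expression $\gamma=\sqrt{dz}\sqrt{dw}/(z-w)$ is invariant under M\"obius
transformations, so it trivializes $(\xi\boxtimes\xi)(\Delta)$ near $\Delta$. In a local holomorphic frame of
$F$ with determinant $(\sqrt{dz})^n$, write
$$
S_F(z,w)\,=\,\Big(\frac{I}{z-w}+R_F(z,w)\Big)dw\, ,
$$
where $R_F$ is a holomorphic matrix. The function
\begin{equation}\label{ff}
f_F\,:=\,\gamma^{-n}\det S_F\,=\,\det\big(I+(z-w)R_F(z,w)\big)
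\end{equation}
is defined near $\Delta$ and equals $1$ on it. Let $\cI$ be the ideal sheaf of $\Delta$, so that
$\cI^j/\cI^{j+1}=K^j$. The class of $\log f_F$ in $\cI/\cI^2$ is the one-form $\omega_F=\tr R_F(w,w)\,dw$. Set
\begin{equation}\label{W}
W(F)\,:=\,\log f_F(z,w)-\int_w^z\omega_F\ \in\ V\,:=\,H^0(\cI^2/\cI^{n+1})\, .
\end{equation}

Here is the translation into the language of \cite[Section 2]{BB2}. The restriction of $\det S_F$ to
$(n+1)\Delta$ is a shifted ${\rm GL}_n$--oper. It is canonically the product of a connection on the trivial line
bundle, with parallel transport $\exp\int_w^z\omega_F$, and the shifted ${\rm SL}_n$--oper $\gamma^n\exp W(F)$.
The form $\omega_F$ need not vanish, and by the Wirtinger map we mean the second factor. The kernels
$\gamma^n\exp v$, with $v\in V$, are all the shifted ${\rm SL}_n$--opers. This identifies the varieties $V$ and
${\rm Op}_n$, so we regard \eqref{W} as the Wirtinger map.

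The space $V$ is filtered by the subspaces $V^j=H^0(\cI^j/\cI^{n+1})$. Since $H^1(K^j)=0$ for $j\geq 2$, we
have $V^j/V^{j+1}=H^0(K^j)$. We fix a linear splitting of the filtration, and write
$$
V\,\cong\,B'\,:=\,\bigoplus_{j=2}^nH^0(K^j)\, ,\qquad W\,=\,(W_2,\ldots,W_n)\, .
$$
Note that $\dim B'=\sum_{j=2}^n(2j-1)(g-1)=\dim\cN$.

\subsection{Relation with theta functions}\label{s2.2}

For $F\in\cN^0$, let $\Theta_F\subset\Pic^0(X)$ be the determinantal divisor of line bundles $L$ with
$H^0(F\otimes L)\neq0$. It does not contain the origin. Its linear equivalence class is independent of $F$
\cite{BNR}, and a section defining it is called a theta function of $F$. Fix $F'\in\cN^0$, and let $\rho_F$ be
the rational function with divisor $\Theta_F-\Theta_{F'}$ and value $1$ at the origin. Then
\begin{equation}\label{rho}
\frac{\det S_F(x,y)}{\det S_{F'}(x,y)}\,=\,\rho_F(\cO_X(y-x))\, .
\end{equation}
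This is a form of the determinant formula of \cite{BB1}, and the reason is as follows. For $x\neq y$, the
cohomology of $F(y-x)$ is computed by the evaluation map $H^0(F(y))\longrightarrow F_x$, which is $S_F(x,y)$.
So the two sides of \eqref{rho} have the same divisor away from $\Delta$, and both equal $1$ on $\Delta$.

Expand $\log\rho_F=\sum_{j\geq1}T_j(F)$ in linear coordinates at the origin, with
$T_j(F)\in\Sym^jH^0(K)$. Let $a(z,w)\in H^0(K)^*$ be integration from $z$ to $w$. The term $T_1(F)(a(z,w))$ is
the integral of a one-form, so it is removed by the subtraction in \eqref{W}. Therefore
\begin{equation}\label{taylor}
W(F)-W(F')\,=\,\sum_{j=2}^nT_j(F)\big(a(z,w)\big)\pmod{\cI^{n+1}}\, .
\end{equation}

\section{Poles of the Wirtinger map}

\subsection{Higgs fields as leading terms}

In this section $F$ is any vector bundle of rank $n$ with determinant $\xi^n$. It need not be semistable. By
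Riemann--Roch, $H^0(F)$ and $H^0(F^\vee)$ have the same dimension.

\begin{definition}\label{adm}
A Higgs field $\phi\in H^0(\End(F)\otimes K)$ is \emph{admissible} if $\phi=\sum_is_i\otimes s_i'$ for bases
$(s_i)$ of $H^0(F)$ and $(s_i')$ of $H^0(F^\vee)$ with this property: every constant matrix $(a_{ij})$ for which
$$
\sum_{i,j}a_{ij}\,s_i\otimes s_j'\,\in\,H^0(K)\cdot{\rm Id}_F
$$
has trace zero.
\end{definition}

\begin{proposition}\label{pole}
If $\phi$ is admissible, there are bundles $F_t\in\cN^0$, defined for small $t\neq0$, such that
$$
\lim_{t\to0}\,t^jW_j(F_t)\,=\,\frac{(-1)^{j-1}}{j}\tr(\phi^j)\, ,\qquad 2\leq j\leq n\, .
$$
\end{proposition}

\begin{proof}
By admissibility, $\sum a_{ij}s_i\otimes s_j'\longmapsto\sum a_{ii}$ is a well defined linear form on a subspace
of $H^0(\End(F)\otimes K)/H^0(K)\cdot{\rm Id}_F$. Extend it to the whole quotient. Serre duality represents the
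extension by a smooth $(0,1)$--form $\alpha$, with values in the traceless endomorphisms of $F$, such that
\begin{equation}\label{al}
\int_Xs_j'(\alpha s_i)\,=\,\delta_{ij}\, .
\end{equation}
After subtracting a $\db$--exact form, we may assume that $\alpha$ vanishes on a coordinate disc $U$. Let $F_t$
be the holomorphic bundle defined by $\db_t=\db+t\alpha$. Its determinant is $\xi^n$ because $\alpha$ is
traceless, and it coincides with $F$ on $U$. Fix a frame on $U$ as in Section \ref{s2.1}.

Regard $\db_t$ as an operator from sections of Sobolev class $L^2_2$ to $(0,1)$--forms of class $L^2_1$. Split
the source as $H^0(F)\oplus C$ and the target as $H^1(F)\oplus\db C$, with $C$ closed. Then
$$
\db_t\,=\,\begin{pmatrix}t\overline{\alpha}&O(t)\\ O(t)&\db+O(t)\end{pmatrix},
$$
where $\overline{\alpha}:H^0(F)\longrightarrow H^1(F)$ is the cup product with $\alpha$. By \eqref{al},
$\overline{\alpha}$ is invertible. For small $t$ the lower right block is invertible, and its Schur complement is
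$t\overline{\alpha}+O(t^2)$. Hence $\db_t$ is invertible for small $t\neq0$, so $F_t$ is acyclic, and
\begin{equation}\label{inv}
\db_t^{\,-1}\eta\,=\,\frac1t\sum_i\Big(\int_Xs_i'(\eta)\Big)s_i+O(\Vert\eta\Vert)\, .
\end{equation}
The error is measured in $L^2_2$, and therefore also in the supremum norm.

Take a smaller disc $U'$ and a smooth function $\chi$, compactly supported in $U$, which is $1$ near the closure
of $U'$. For $w\in U'$ and $v\in\C^n$, the form $\eta=v\,\db\chi/(z-w)$ is smooth, with norm bounded uniformly
in $w$. The section $\chi v/(z-w)-\db_t^{\,-1}\eta$ of $F_t$ is meromorphic, and its only polar part is
$v/(z-w)$. By acyclicity it equals $S_{F_t}(\cdot,w)v$. Thus
$$
R_{F_t}(z,w)v\,=\,-(\db_t^{\,-1}\eta)(z)\, ,\qquad z\in U'\, .
$$
The Cauchy integral formula shows that $\int_Xs_i'(\eta)$ is a universal nonzero multiple of $s_i'(w)v$. So,
after rescaling $t$ by a constant, \eqref{inv} gives
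\begin{equation}\label{lim}
t\,R_{F_t}(z,w)\,\longrightarrow\,\sum_is_i(z)\otimes s_i'(w)
\end{equation}
uniformly on $U'\times U'$. The functions are holomorphic, so their derivatives converge locally uniformly.

Put $u=z-w$. By \eqref{ff},
$$
\log f_{F_t}\,=\,\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,u^k\tr\big(R_{F_t}(w+u,w)^k\big)
$$
as a power series in $u$. The coefficients of the $k$--th term are $O(t^{-k})$, and those of
$\int_w^z\omega_{F_t}$ are $O(t^{-1})$. Let $c_j(t)$ be the coefficient of $u^j$ in $W(F_t)|_{U'}$. For
$j\geq2$, only the term $k=j$ contributes to the limit of $t^jc_j(t)$, and by \eqref{lim} this limit is
$(-1)^{j-1}\tr(\phi^j)/j$.

Finally, $c_j(t)-W_j(F_t)|_{U'}$ is a fixed linear function of $W_2(F_t),\ldots,W_{j-1}(F_t)$. Restriction to
$U'$ is injective on the finite dimensional space $H^0(K^j)$. The proposition follows by induction on $j$.
\end{proof}

Let ${\mathcal A}\subset B'$ be the set of all $(\tr\phi^2,\ldots,\tr\phi^n)$, as $F$ varies and $\phi$ runs over
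the admissible Higgs fields.

\begin{lemma}\label{crit}
If $\mathcal A$ is Zariski dense in $B'$, then $W$ is dominant.
\end{lemma}

\begin{proof}
Suppose that a nonzero polynomial $P$ vanishes on the image of $W$. Give the linear functions on $H^0(K^j)$
weight $j$, and let $P_0$ be the part of $P$ of highest weight, say $m$. Let $t$ tend to $0$ in the identity
$t^mP(W(F_t))=0$. By Proposition \ref{pole}, $P_0$ vanishes at $((-1)^{j-1}p_j/j)_j$ for every
$(p_j)_j\in\mathcal A$. These points are Zariski dense, so $P_0=0$, a contradiction.
\end{proof}

\subsection{Matrices of one-forms}

Let $\mathcal M$ be the vector space of $n\times n$ matrices with entries in $H^0(K)$. Take $\psi\in\mathcal M$
with $\det\psi\neq0$, and a reduced divisor $D$ consisting of simple zeros of $\det\psi$. Define
$$
F(\psi,D)\,:=\,\{v\in\cO_X(D)^{\oplus n}\,\mid\,\psi v\ \text{is holomorphic}\}\, .
$$
The kernel of $\psi$ at each point of $D$ is a line. So $F(\psi,D)$ contains $\cO_X^{\oplus n}$ with quotient
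$\cO_D$, and its determinant is $\cO_X(D)$.

\begin{lemma}\label{mat}
Assume that $\cO_X(D)\cong\xi^n$, that $h^0(F(\psi,D))=n$, and that the entries of $\psi$ are not all multiples
of a single one-form. Then $(\tr\psi^2,\ldots,\tr\psi^n)\in\mathcal A$.
\end{lemma}

\begin{proof}
Write $F=F(\psi,D)$. The standard sections $s_1,\ldots,s_n$ of $\cO_X^{\oplus n}$ form a basis of $H^0(F)$. The
components $s_1',\ldots,s_n'$ of $\psi:F\longrightarrow K^{\oplus n}$ are linearly independent, so they form a
basis of $H^0(F^\vee)$. Over $X\setminus D$, the Higgs field $\sum a_{ij}s_i\otimes s_j'$ is the matrix $a\psi$.

Suppose that $a\psi=\omega I$. If $\omega\neq0$, then $a$ is invertible and $\psi=\omega a^{-1}$, which is
excluded. Hence $\omega=0$ and $a=0$. So $\phi=\sum s_i\otimes s_i'$ is admissible, and it equals $\psi$ over
$X\setminus D$.
\end{proof}

\section{The Wirtinger map is dominant}

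\begin{theorem}\label{main}
If $X$ is not hyperelliptic, then $W:\cN^0\longrightarrow V$ is dominant for every $n\geq2$.
\end{theorem}

\begin{proof}
By Lemma \ref{crit}, it is enough to show that $\mathcal A$ is Zariski dense. Note that $g\geq3$.

Call a one-form $\omega$ \emph{uniform} if it has $2g-2$ distinct zeros, and every holomorphic one-form vanishing
at $g-1$ of them is a multiple of $\omega$. By the general position theorem for the canonical curve
\cite[Ch.~III, \S~1]{ACGH}, the uniform forms make up a dense Zariski open subset of $H^0(K)$. We need the
following version of the fact from \cite{Gi} quoted in the introduction.

\begin{lemma}\label{three}
If $\omega$ is uniform, there are $a,b\in H^0(K)$ such that
\begin{equation}\label{gen}
\omega H^0(K)+aH^0(K)+bH^0(K)\,=\,H^0(K^2)\, .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{three}]
Let $Z$ be the zero set of $\omega$. The spaces $Q=H^0(K)/\C\omega$ and $H^0(K^2)/\omega H^0(K)$ have dimensions
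$g-1$ and $2g-3$, and restriction to $Z$ is injective on both. Choose $A\subset Z$ with $g-2$ points. The
elements of $Q$ vanishing on $A$ form a line $\C a$, and $a$ is nonzero at the other $g$ points of $Z$. Choose
$b$ with no zero on $Z$.

Both $aQ$ and $bQ$ have dimension $g-1$. If $ax=by$ on $Z$, with $x,y\in Q$, then $y$ vanishes on $A$, so
$y\in\C a$. Thus $aQ\cap bQ$ is a line, and $\dim(aQ+bQ)=2g-3$.
\end{proof}

We first treat $n=2$. Take any triple $(\omega_1,\omega_2,\omega_3)$ with
\begin{equation}\label{trip}
\omega_1H^0(K)+\omega_2H^0(K)+\omega_3H^0(K)\,=\,H^0(K^2)\, .
\end{equation}
These forms have no common zero and are not all proportional. They define an exact sequence
$$
0\,\longrightarrow\,K^{-1}\,\longrightarrow\,\cO_X^{\oplus3}\,\longrightarrow\,F\,\longrightarrow\,0
$$
of vector bundles, with $\det F=K$. By \eqref{trip} and Serre duality, the map
$H^1(K^{-1})\longrightarrow H^1(\cO_X)^{\oplus3}$ is injective. So the images $s_1,s_2,s_3$ of the standard
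sections form a basis of $H^0(F)$. They satisfy $s_i\wedge s_j=\omega_k$ for $(i,j,k)$ in cyclic order.

The exterior product identifies $F^\vee$ with $F$, and we take $s_i'=s_i$. The field $\sum a_{ij}s_i\otimes s_j$
is scalar exactly when its image in $\Sym^2F$ is zero. In that case the quadratic form defined by $(a_{ij})$
vanishes on all the planes $F_x^*\subset\C^3$. There are infinitely many such planes, so $(a_{ij})$ is
antisymmetric and has trace zero. Hence $\phi=\sum s_i\otimes s_i$ is admissible, and
$$
\tr\phi^2\,=\,-2(\omega_1^2+\omega_2^2+\omega_3^2)\, .
$$
The triples satisfying \eqref{trip} form an open set, nonempty by Lemma \ref{three}. On it, the sum of squares is
a submersion to $H^0(K^2)$, again by \eqref{trip}. This proves the theorem for $n=2$.

For higher rank we study the map
\begin{equation}\label{h}
h\,:\,{\mathcal M}\,\longrightarrow\,B\,:=\,\bigoplus_{j=1}^nH^0(K^j)\, ,\qquad
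\psi\,\longmapsto\,\big(\tr{\textstyle\bigwedge^j}\psi\big)_{j=1}^n\, .
\end{equation}
Call a diagonal matrix $\Omega={\rm diag}(\omega_1,\ldots,\omega_n)\in\mathcal M$ \emph{separated} if
\begin{itemize}
\item $\omega_i-\omega_j$ is uniform for $i\neq j$, and
\item $\omega_i-\omega_j$ and $\omega_i-\omega_k$ have no common zero for distinct $i,j,k$.
\end{itemize}

\begin{proposition}\label{sub}
Let $n\geq2$, and let $\Omega$ be separated. There is a polynomial curve $N_\ep$ in $\mathcal M$, with $N_0=0$,
that has the following property. If $\Omega_\ep$ are diagonal matrices tending to $\Omega$ as $\ep\to0$, then $h$
is a submersion at $\Omega_\ep+N_\ep$ for all small $\ep\neq0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{sub}]
Two one-forms $\eta,\eta'$ without common zero give an exact sequence
$$
0\,\longrightarrow\,K^{m-1}\,\longrightarrow\,K^m\oplus K^m\,\longrightarrow\,K^{m+1}\,\longrightarrow\,0\, .
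$$
So $\eta H^0(K^2)+\eta'H^0(K^2)$ is a hyperplane in $H^0(K^3)$, and
\begin{equation}\label{pen}
\eta H^0(K^m)+\eta'H^0(K^m)\,=\,H^0(K^{m+1})\qquad\text{for }m\geq3\, .
\end{equation}

We choose one-forms $\nu_{ij}$, for $i\neq j$, subject to two requirements. The first is that
\begin{equation}\label{r1}
(\omega_i-\omega_j)H^0(K)+\nu_{ij}H^0(K)+\nu_{ji}H^0(K)\,=\,H^0(K^2)
\end{equation}
for all $i\neq j$. The second is that, for distinct $i,j\geq2$, the cubic differential
$C_{ij}=\nu_{ji}\nu_{i1}\nu_{1j}-\nu_{ij}\nu_{j1}\nu_{1i}$ satisfies
\begin{equation}\label{r2}
(\omega_i-\omega_1)H^0(K^2)+(\omega_j-\omega_1)H^0(K^2)+\C\,C_{ij}\,=\,H^0(K^3)\, .
\end{equation}
Each of these finitely many conditions is Zariski open in $(\nu_{ij})$. Each condition \eqref{r1} can be met by
Lemma \ref{three}. Each condition \eqref{r2} can be met, with $\nu_{ij}=0$, because products of three one-forms
span $H^0(K^3)$ by Max Noether's theorem \cite[Ch.~III, \S~2]{ACGH}. Hence they can all be met at once.

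Let $N_\ep$ have zero diagonal, and for $i\neq j$ put
$$
(N_\ep)_{ij}\,=\,\begin{cases}\ep^2\nu_{ij}&\text{if }1\in\{i,j\},\\ \ep^3\nu_{ij}&\text{otherwise.}\end{cases}
$$

By Newton's identities, $h$ differs from $\psi\longmapsto(\tr(\psi^j)/j)_j$ by an automorphism of the variety
$B$. By Serre duality, the transpose of the differential of the latter map at $\psi$ is
$$
\beta=(\beta_j)\,\in\,\bigoplus_{j=0}^{n-1}H^1(K^{-j})\ \longmapsto\ \beta(\psi):=\sum_{j=0}^{n-1}\beta_j\psi^j\, ,
$$
where $\beta(\psi)$ is a matrix with entries in $H^1(\cO_X)$. We have to show that this transpose is injective
for $\psi=\Omega_\ep+N_\ep$.

Let $\sigma_m$ be the complete homogeneous symmetric polynomial of degree $m$, with $\sigma_m=0$ for $m<0$. For
a diagonal matrix with entries $\omega_i$, define the divided differences
$$
\beta[i_0,\ldots,i_r]\,:=\,\sum_j\beta_j\,\sigma_{j-r}(\omega_{i_0},\ldots,\omega_{i_r})\,\in\,H^1(K^{-r})
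\,=\,H^0(K^{r+1})^*\, .
$$
They are symmetric in the indices, and for any list of indices $L$ they satisfy
\begin{equation}\label{dd}
(\omega_i-\omega_j)\,\beta[i,j,L]\,=\,\beta[i,L]-\beta[j,L]\, .
\end{equation}
Expanding the powers of $\Omega+N$ gives, for any $N\in\mathcal M$,
\begin{equation}\label{path}
\beta(\Omega+N)_{ik}\,=\,\sum_{r\geq0}\ \sum_{i=i_0,\,i_1,\ldots,\,i_r=k}
\beta[i_0,\ldots,i_r]\,N_{i_0i_1}\cdots N_{i_{r-1}i_r}\, .
\end{equation}

Suppose that the proposition fails. Then, along a sequence of nonzero $\ep\to0$, there are vectors $\beta^\ep$ of
norm one with $\beta^\ep(\Omega_\ep+N_\ep)=0$. We may assume that they converge to some $\beta\neq0$. We form the
divided differences of $\beta^\ep$ with $\Omega_\ep$, and those of $\beta$ with $\Omega$, so that the former
converge to the latter.

The diagonal entries of \eqref{path} give $\beta[i]=0$ in the limit. For distinct $i,j\geq2$, the entries
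$(1,j)$, $(j,1)$ and $(i,j)$ give
\begin{align}
0\,&=\,\ep^2\beta^\ep[1,j]\,\nu_{1j}+O(\ep^5)\, ,\qquad 0\,=\,\ep^2\beta^\ep[1,j]\,\nu_{j1}+O(\ep^5)\, ,\label{o1}\\
0\,&=\,\ep^3\beta^\ep[i,j]\,\nu_{ij}+\ep^4\beta^\ep[1,i,j]\,\nu_{i1}\nu_{1j}+O(\ep^6)\, .\label{o2}
\end{align}
Here \eqref{o1} holds for every $j\geq2$, also when $n=2$. Taking leading terms, we get $\beta[i,j]\nu_{ij}=0$ for
all $i\neq j$. Also $(\omega_i-\omega_j)\beta[i,j]=0$ by \eqref{dd}. So \eqref{r1} implies that
\begin{equation}\label{two}
\beta[i,j]\,=\,0\qquad\text{for all }i\neq j\, .
\end{equation}

Now multiply \eqref{o2} by $\nu_{ji}$, and subtract the same expression with $i$ and $j$ exchanged. The terms
containing $\beta^\ep[i,j]$ cancel exactly. Dividing by $\ep^4$ and passing to the limit gives
$\beta[1,i,j]\,C_{ij}=0$ in $H^1(K)$. By \eqref{dd} and \eqref{two}, the class $\beta[1,i,j]$ is also annihilated
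by $\omega_i-\omega_1$ and by $\omega_j-\omega_1$. So \eqref{r2} implies that $\beta[1,i,j]=0$.

We claim that $\beta[I]=0$ for every subset $I\subset\{1,\ldots,n\}$ containing $1$. This has been shown for
$|I|\leq3$. If $|I|\geq4$, choose distinct $i,j,k\in I\setminus\{1\}$. By induction and \eqref{dd}, the class
$\beta[I]$ is annihilated by $\omega_i-\omega_j$ and by $\omega_i-\omega_k$. It therefore vanishes by
\eqref{pen}, applied with $m=|I|-1$.

The class $\beta[1,\ldots,r+1]$ is the sum of $\beta_r$ and of terms involving $\beta_j$ with $j>r$. By descending
induction, all $\beta_r$ vanish. This contradicts $\beta\neq0$.
\end{proof}

We return to the proof of Theorem \ref{main}, and assume from now on that $n\geq3$. The next lemma provides a
separated matrix compatible with the prescribed determinant.

\begin{lemma}\label{diag}
There exist a separated matrix $\Omega={\rm diag}(\omega_1,\ldots,\omega_n)$ and a reduced divisor
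$D=D_1+\cdots+D_n\in|\xi^n|$, with each $D_i$ effective of degree $g-1$, such that $\omega_i$ is uniform,
vanishes on $D_i$, and has no zero on $D-D_i$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{diag}]
The degree of $\xi^n$ is $n(g-1)\geq2g$. So $|\xi^n|$ is base point free, of dimension $m=n(g-1)-g\geq g$. It is
very ample unless $n=g=3$. In that case it maps $X$ to a nondegenerate curve in ${\mathbb P}^3$, and the map is
birational, since otherwise $X$ would be a double cover of a twisted cubic.

By \cite[Ch.~III, \S~1]{ACGH}, the monodromy group of the points of a general member of $|\xi^n|$ is the full
symmetric group, and any $m$ of these points determine the member. So the variety of reduced members with an
ordered $m$--tuple of distinct marked points is irreducible and dominates $X^m$. Consequently, given a dense
Zariski open subset of $X^m$, all such $m$--tuples in a general member belong to it. We can thus choose a reduced
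$D\in|\xi^n|$ such that
\begin{itemize}
\item no nonzero holomorphic one-form vanishes at $g$ points of $D$;
\item any $g-1$ points of $D$ are zeros of a uniform form;
\item if $n\geq4$, the forms attached to two disjoint sets of $g-1$ points of $D$ have no common zero.
\end{itemize}
The last condition uses that $m\geq2g-2$ for $n\geq4$. Any partition $D=D_1+\cdots+D_n$ now gives forms
$\omega_i$ with the required zeros.

We need that no three of the $\omega_i$ have a common zero. This is automatic for $n\geq4$. For $n=3$ we choose
the partition as follows. Fix $D_1$, and fix $g-2$ points $A$ of $D-D_1$. For each of the $g$ remaining points
$p$, let $\eta_p$ be the uniform form vanishing on $A+p$. These forms are pairwise nonproportional, so two of them
have no common zero outside $A$. They have no zero on $D_1$, and $\omega_1$ has none on $A$. Each of the $g-1$
zeros of $\omega_1$ outside $D_1$ is therefore a zero of at most one $\eta_p$. So some $\eta_p$ has no zero in
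common with $\omega_1$, and we take $D_2=A+p$.

It remains to replace $\omega_i$ by $c_i\omega_i$, for general nonzero constants $c_i$. That
$c_i\omega_i-c_j\omega_j$ be uniform is a Zariski open condition, and it holds for $(c_i,c_j)=(1,0)$. The forms
$c_i\omega_i$, $c_j\omega_j$, $c_k\omega_k$ agree at some point only if $[c_i^{-1}:c_j^{-1}:c_k^{-1}]$ lies on the
image of the morphism $[\omega_i:\omega_j:\omega_k]:X\longrightarrow{\mathbb P}^2$. Hence the rescaled matrix is
separated.
\end{proof}

Take $\Omega$ and $D$ from Lemma \ref{diag}. The points of $D$ are simple zeros of $\det\Omega$. For $\psi$ in a
small neighborhood $\mathcal U$ of $\Omega$ in $\mathcal M$, they move holomorphically to a divisor $D(\psi)$ of
simple zeros of $\det\psi$. We have
$$
F(\Omega,D)\,=\,\bigoplus_{i=1}^n\cO_X(D_i)\, ,\qquad h^0(\cO_X(D_i))\,=\,h^0(K(-D_i))\,=\,1\, .
$$
By semicontinuity, we may shrink $\mathcal U$ so that $h^0(F(\psi,D(\psi)))=n$ for all $\psi\in\mathcal U$. As
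$\omega_1$ and $\omega_2$ are not proportional, we may also assume that $\psi_{11}$ and $\psi_{22}$ are not.
Lemma \ref{mat} then gives
\begin{equation}\label{inA}
\psi\in{\mathcal U}\ \text{ and }\ D(\psi)\in|\xi^n|\quad\Longrightarrow\quad
(\tr\psi^2,\ldots,\tr\psi^n)\in{\mathcal A}\, .
\end{equation}

Consider the map $\psi\longmapsto\cO_X(D(\psi))$ from $\mathcal U$ to $\Pic^{n(g-1)}(X)$. Its restriction to the
diagonal matrices is a submersion at $\Omega$. Indeed, $H^0(K)\longrightarrow H^0(K|_{D_i})$ is surjective, so
varying $\omega_i$ produces every first order deformation of $D_i$. The image of the differential therefore
contains the hyperplane $\omega_i^\perp\subset H^0(K)^*$ for each $i$, and the hyperplanes for $i=1,2$ are
distinct.

Let $N_\ep$ be as in Proposition \ref{sub}. By the implicit function theorem, there are diagonal matrices
$\Omega_\ep\to\Omega$ with $D(\Omega_\ep+N_\ep)\in|\xi^n|$. Taking $\ep\neq0$ small, we obtain
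$\psi_0\in\mathcal U$ such that $D(\psi_0)\in|\xi^n|$ and $h$ is a submersion at $\psi_0$.

Now introduce the vector space and the map
$$
\widetilde B\,:=\,\bigoplus_{j=1}^{n-1}H^0(K^j)\oplus H^0(\xi^n)^{\oplus2}\, ,\qquad
\mu:\widetilde B\longrightarrow B\, ,
$$
$$
\mu(b_1,\ldots,b_{n-1},\sigma,\tau)\,=\,(b_1,\ldots,b_{n-1},\sigma\tau)\, .
$$
Then $h(\psi_0)=\mu(y_0)$ for a point $y_0$ whose component $\sigma$ has divisor $D(\psi_0)$. Since $h$ is a
submersion at $\psi_0$, every $y=(b_1,\ldots,b_{n-1},\sigma,\tau)$ near $y_0$ satisfies $\mu(y)=h(\psi)$ for some
$\psi$ near $\psi_0$. The zeros of $\sigma$ are zeros of $\det\psi$ close to the points of $D(\psi_0)$, so
$D(\psi)$ is the divisor of $\sigma$.

Let $\pi:B\longrightarrow B'$ send $(b_1,\ldots,b_n)$ to $(p_2,\ldots,p_n)$, where
\begin{equation}\label{newton}
1+\sum_{j=1}^nb_ju^j\,\equiv\,\exp\sum_{j=1}^n\frac{(-1)^{j-1}}{j}\,p_ju^j\pmod{u^{n+1}}\, .
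\end{equation}
Thus $\pi(h(\psi))=(\tr\psi^2,\ldots,\tr\psi^n)$. By \eqref{inA}, the set $\mathcal A$ contains the image under
$\pi\circ\mu$ of a neighborhood of $y_0$.

\begin{proposition}\label{dom}
The map $\pi\circ\mu:\widetilde B\longrightarrow B'$ is dominant.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{dom}]
The map $\pi$ is a submersion. Varying only $p_1$ in \eqref{newton} shows that the kernel of its differential at
$(b_j)$ consists of the vectors $(\eta,\eta b_1,\ldots,\eta b_{n-1})$, with $\eta\in H^0(K)$. So $\pi\circ\mu$ is
a submersion at any point where
\begin{equation}\label{need}
b_{n-1}H^0(K)+\sigma H^0(\xi^n)+\tau H^0(\xi^n)\,=\,H^0(K^n)\, .
\end{equation}
We construct such a point.

Let $e$ be a general element of $H^1(K^{-1})=H^0(K^2)^*$. The cup product
\begin{equation}\label{cup}
e\,:\,H^0(K)\,\longrightarrow\,H^1(\cO_X)
\end{equation}
is bijective, because this holds when $e$ is a sum of evaluations at $g$ general points. Let
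$U_e\subset H^0(\xi^n)$ be the kernel of the cup product $H^0(\xi^n)\longrightarrow H^1(\xi^{n-2})$. By Serre
duality, $U_e$ is the common kernel of the linear forms $\sigma\longmapsto\langle e,a\sigma\rangle$, with
$a\in H^0(\xi^{4-n})$.

We claim that $U_e$ has no base point. If $x$ is a base point, evaluation at $x$ is one of these linear forms.
Then $e$ vanishes on $aH^0(\xi^n(-x))$ for some $a\neq0$. For given $([a],x)$, this imposes
$(n-1)(g-1)-1\geq2g-3$ independent conditions on $e$. The pairs $([a],x)$, if there are any, form a variety of
dimension $h^0(\xi^{4-n})\leq g-1$. Since $g-1<2g-3$, the claim holds for general $e$.

Choose $\sigma,\tau\in U_e$ without common zero. For each $j$ they give an exact sequence
$$
0\,\longrightarrow\,K^j\,\xrightarrow{(\sigma,-\tau)}\,(\xi^n\otimes K^j)^{\oplus2}
\,\xrightarrow{(\tau,\sigma)}\,K^{n+j}\,\longrightarrow\,0\, .
$$
The connecting maps $\partial_j:H^0(K^{n+j})\longrightarrow H^1(K^j)$ commute with multiplication by one-forms.
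As $e\sigma=e\tau=0$, we have $e=\partial_{-1}(b_{n-1})$ for some $b_{n-1}\in H^0(K^{n-1})$. Then
$\partial_0(b_{n-1}\eta)=e\eta$. By \eqref{cup}, $\partial_0$ maps $b_{n-1}H^0(K)$ onto $H^1(\cO_X)$. Its kernel
is $\sigma H^0(\xi^n)+\tau H^0(\xi^n)$, so \eqref{need} holds.
\end{proof}

A neighborhood of $y_0$ is Zariski dense in $\widetilde B$. By Proposition \ref{dom}, its image is Zariski dense
in $B'$, and this image lies in $\mathcal A$. Theorem \ref{main} is proved.
\end{proof}

\begin{corollary}\label{cor1}
If $X$ is not hyperelliptic, then $W$ is \'etale on a dense Zariski open subset of $\cN^0$. The Klein map and the
map $F\longmapsto(T_2(F),\ldots,T_n(F))$ of Section \ref{s2.2} are generically finite onto their images.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $W$ is a dominant morphism of irreducible complex varieties of the same dimension. This
gives the first assertion. By \eqref{W} and \eqref{taylor}, $W$ factors through each of the other two maps.
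\end{proof}

The polynomials $T_2(F),\ldots,T_n(F)$ depend only on the $n$--jet of a theta function of $F$ at the origin, so
Corollary \ref{corA} follows.

\begin{corollary}\label{cor2}
If $X$ is not hyperelliptic, the map $h$ in \eqref{h} is dominant for every $n\geq2$. Hence the general spectral
curve of degree $n$ in the total space of $K$ carries a line bundle whose direct image on $X$ is trivial.
\end{corollary}

\begin{proof}
A general diagonal matrix is separated, so $h$ is a submersion somewhere by Proposition \ref{sub}. The general
spectral curve is smooth. A Higgs field with this spectral curve corresponds to a line bundle on it, whose direct
image is the underlying vector bundle \cite{BNR}.
\end{proof}

\section{Hyperelliptic Riemann surfaces}

The remaining cases of Theorems \ref{thmA} and \ref{thmB} are settled by the next statement.

\begin{proposition}\label{hyp}
Let $X$ be hyperelliptic. If $g=n=2$, then $W$ and $h$ are both dominant. In all other cases neither is dominant.
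\end{proposition}

\begin{proof}
The image of $\Sym^jH^0(K)$ in $H^0(K^j)$ has dimension $j(g-1)+1$, while $h^0(K^j)=(2j-1)(g-1)$ for $j\geq2$.
The $j$--th component of $h$ takes values in this image.

Suppose that $g\geq3$. Then the image of $\Sym^2H^0(K)$ is a proper subspace of $H^0(K^2)$, so $h$ is not
dominant. By \eqref{taylor}, $W_2(F)-W_2(F')$ lies in the same subspace for all $F$. So $W$ is not dominant.

Suppose that $g=2$ and $n\geq3$. The image of $\Sym^3H^0(K)$ has dimension $4<5$, so $h$ is not dominant. The
space $V/V^4$ has dimension $3+5=8$. By \eqref{taylor}, the class of $W(F)-W(F')$ in it lies in a fixed linear
image of $\Sym^2H^0(K)\oplus\Sym^3H^0(K)$, which has dimension $3+4=7$. So $W$ is not dominant.

Finally, let $g=n=2$. Every quadratic differential is then a product of two one-forms. So $h$ is surjective
already on the matrices with $\psi_{22}=0$. Moreover, any three forms spanning $H^0(K)$ satisfy \eqref{trip}. The
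case $n=2$ in the proof of Theorem \ref{main} used only the existence of such a triple, so $W$ is dominant.
\end{proof}

\end{document}
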